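\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\e{\epsilon}
\def\d{{\rm d}}
\def\dl{{\rm d}\log}
\def\U{{\cal U}}
\def\F{{\cal F}}
\def\I{{\cal I}}
\def\LL{{\cal L}}

\begin{document}

\title{Four-point ladder integrals with one off-shell leg\\ at any number of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massless four-point integrals with one off-shell leg have been obtained from
differential equations at two and three loops. We derive such equations at
every loop order for the planar ladder and for a non-planar ladder. All
integrals of either family reduce to a finite system in canonical form, whose
matrices follow from an explicit recursion. To all orders in $\e$, its solution
consists of two-dimensional harmonic polylogarithms and multiple zeta values of
uniform weight. The conjectured adjacency conditions on these functions, which
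fail for some three-loop graphs, are proved for both families.
\end{abstract}

\section{Introduction}

Predictions for three-jet rates in electron--positron annihilation, and for the
production of a vector or Higgs boson with a jet, rest on massless four-point
integrals with one off-shell leg. Gehrmann and Remiddi computed these integrals
at two loops~\cite{talk,gr}. They reduced them to master integrals, derived
differential equations for the latter, and solved the equations in terms of
two-dimensional harmonic polylogarithms (2dHPL). The three-loop set has been
completed only recently~\cite{all3}. Each calculation of this kind covers a
single loop order and starts from a new reduction.

In this paper we carry out the same programme for two infinite families of
ladder graphs, one planar and one non-planar. We obtain differential equations
in the canonical form of~\cite{henn} for any number of loops, and show that
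their solutions never leave the class of 2dHPL. We also prove that they obey the
adjacency conditions observed at low orders in~\cite{chp,dmw}. Our starting
point is Panzer's idea of building a ladder one line at a time in parametric
space~\cite{panzer}. Section~2 contains the derivation. Section~3 states the
result and compares it with earlier work, and Section~4 lists what remains open.

\section{Technical developments}

Let $p_1,p_2,p_3$ be light-like, with the metric chosen so that the invariants
$s_{ij}=2p_i\cdot p_j$ are positive in the Euclidean region, where we work. We put
$s_{123}=s_{12}+s_{13}+s_{23}$, $y=s_{13}/s_{123}$ and $z=s_{23}/s_{123}$. The
momentum $p_i$ enters the graph at a vertex $v_i$, and the off-shell momentum
enters at $v_4$.

A \emph{rung} is a new line between $v_3$ and $v_4$. A \emph{rail} at $v_3$ is a
line from $v_3$ to a new vertex, which takes over the name $v_3$ and the external
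momentum. A rail at $v_4$ is defined likewise. At one loop, the \emph{planar
ladder} is the path $v_3v_1v_2v_4$ closed by a rung, and the \emph{crossed
ladder} is the cycle $v_3v_1v_4v_2v_3$. Each further loop adds a rail at $v_3$, a
rail at $v_4$ and a rung. For the crossed ladder we take $L\geq2$ loops. At $L=2$
the two graphs are the planar and the non-planar double box.

In $d=4-2\e$ dimensions the scalar integrals are
\begin{equation}
I(\nu,d)=e^{L\gamma_E\e}\int_0^\infty\prod_a
\frac{\alpha_a^{\nu_a-1}\d\alpha_a}{\Gamma(\nu_a)}\;\U^{-d/2}e^{-\F/\U}\;,
\label{eq:I}
\end{equation}
where $\U$ and $\F$ are the Symanzik polynomials. The integral converges when
$d>0$ and $2\nu/d$ lies inside the Newton polytope of $\U+\F$~\cite{conv}. (If the
polytope had no interior, the family would be scaleless and there would be
nothing to prove.) As usual, the dimensionally regularized integral is the
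meromorphic continuation of (\ref{eq:I}) to integer $\nu_a$ at generic $d$.
Subtopologies correspond to $\nu_a\leq0$. Integrals with numerators are linear
combinations of integrals (\ref{eq:I}) in $d+2k$ dimensions, with polynomial
coefficients~\cite{tarasov}. It is therefore enough to treat (\ref{eq:I}) for all
integer $\nu_a$ and all $d\in2\mathbb{Z}-2\e$.

We first write (\ref{eq:I}) as a chain of one-dimensional integrations, all of
the same type. We then derive differential equations along this chain, show
that they cover all values of the indices, and determine the nature of the
boundary constants.

\subsection{Ladders as chains of matrices}

Regard the graph as an electrical network with resistances $\alpha_a$. Send a
unit current through the $i$-th of the ordered pairs $(v_3v_1,v_1v_4,v_4v_3)$, and
let $g_{ij}$ be the voltage across the $j$-th of the pairs
$(v_3v_2,v_2v_4,v_4v_3)$. The ratio $\F/\U$ is the power dissipated by the
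external momenta. Since $p_i^2=0$, it equals
\begin{equation}
\F/\U=s_{12}\,g_{22}-s_{13}\,g_{23}-s_{23}\,g_{32}\;.
\end{equation}
The rows and columns of $g$ sum to zero. We write any such matrix as
\begin{equation}
m=\begin{pmatrix}A&B&-A-B\\ C&D&-C-D\\ -A-C&-B-D&r\end{pmatrix},\qquad
\begin{aligned} r&=A+B+C+D\;,\\ \Delta&=AD-BC\;.\end{aligned}
\end{equation}
Let $E_i$ be the matrix that vanishes in row and column $i$ and equals
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ on the remaining
entries. Then
\begin{equation}
\Delta(m+tE_i)=\Delta(m)+t\,m_{ii}\;,\qquad
m_{ij}m_{33}-m_{i3}m_{3j}=\Delta\,(E_3)_{ij}\;.
\label{eq:ident}
\end{equation}
A rail of resistance $\beta$ leaves $\U$ unchanged. It adds $\beta E_2$ to $g$ if
attached at $v_3$, and $\beta E_1$ if attached at $v_4$. A rung acts as
\begin{equation}
g_{ij}\to g_{ij}-\frac{g_{i3}\,g_{3j}}{\beta+g_{33}}\;,\qquad
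\U\to(\beta+g_{33})\,\U\;.
\label{eq:rung}
\end{equation}

Start from the path (planar case) or the cycle (crossed case), and add the other
lines in order, with resistances $\beta_1,\dots,\beta_n$. Here $n=3L-2$ or
$n=3L-3$ respectively. Let $g^{(k)}$ and $\U_k$ refer to the graph after $k$
steps. Define $u_k$ as $\U_k/\U_0$ divided by the resistances of all rungs added
so far, and put $m^{(k)}=u_kg^{(k)}$ and $\Delta_k=\Delta(m^{(k)})$. By
(\ref{eq:ident}) and (\ref{eq:rung}), rails and rungs now act in the same way:
\begin{equation}
m^{(k)}=m^{(k-1)}+t_kE_{i_k}\;,\qquad t_k>0\;,
\label{eq:chain}
\end{equation}
where
\begin{equation}
\begin{aligned}
\mbox{rail }(i_k=1,2):&\quad \beta_k=\frac{t_k}{u_{k-1}}\;,& u_k&=u_{k-1}\;,\\
\mbox{rung }(i_k=3):&\quad \beta_k=\frac{\Delta_{k-1}}{u_{k-1}t_k}\;,&
u_k&=u_{k-1}\frac{\Delta_k}{\Delta_{k-1}}\;.
\end{aligned}
\label{eq:beta}
\end{equation}
The change from $\beta_k$ to $t_k$ is triangular and preserves the logarithmic
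measure. All of $\beta_k$, $u_k$ and $\U/\U_0$ are Laurent monomials in the $t_j$
and $\Delta_j$.

The function $u_n$ is homogeneous of degree zero. Rescaling all resistances by it
produces a factor $u_n^{\omega}$, with $\omega=\sum_a\nu_a-Ld/2$, and replaces
$\F/\U$ in the exponential by
\begin{equation}
\LL=s_{12}w_1+s_{13}w_2+s_{23}w_3\;,\qquad
(w_1,w_2,w_3)=(D,\,C+D,\,B+D)\big|_{m^{(n)}}\;.
\label{eq:L}
\end{equation}

It remains to express the starting graph through the entries of $m^{(1)}$. If the
path has resistances $\alpha_1,\alpha_2,\alpha_3$, counted from $v_3$, then
$m^{(0)}$ has $(A,B,C,D)=(\alpha_1,0,\alpha_2,\alpha_3)$. After the first rung,
\begin{equation}
\alpha_1=A+B,\quad \alpha_2=C-B,\quad \alpha_3=B+D,\quad t_1=-B,\quad
\Delta_0=\alpha_1\alpha_3,\quad \U_0=1.
\label{eq:seedP}
\end{equation}
At $L=1$ these formulae give
$\F=\beta_1\LL=s_{12}\alpha_1\alpha_3+s_{13}\alpha_2\beta_1+s_{123}\alpha_3\beta_1$,
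the polynomial of the one-mass box.

For the cycle, let $\alpha_1,\alpha_2$ lie on $v_3v_1v_4$ and $\alpha_3,\alpha_4$
on $v_3v_2v_4$. Then $\U_0=\alpha_1+\dots+\alpha_4$, and $m^{(0)}$ has
$(A,B,C,D)=(\alpha_1\alpha_3,\alpha_1\alpha_4,\alpha_2\alpha_3,\alpha_2\alpha_4)/\U_0$.
Put $\rho=(\alpha_1+\alpha_2)/\U_0$. After the first rail,
\begin{equation}
\alpha_2=\frac{C+D}{1-\rho},\quad \alpha_4=\frac{B+D}{\rho},\quad
\alpha_1=\frac{B\alpha_2}{D},\quad \alpha_3=\frac{C\alpha_4}{D},\quad
t_1=\frac{\Delta}{D},\quad \U_0=\frac{\alpha_2\alpha_4}{D}.
\label{eq:seedX}
\end{equation}
The logarithmic measure of $\alpha_1,\dots,\alpha_4$ becomes that of $B$, $C$, $D$
and $\rho/(1-\rho)$. The integration over $\rho$ factorizes and gives
\begin{equation}
\frac{\Gamma(d/2-\nu_1-\nu_2)\,\Gamma(d/2-\nu_3-\nu_4)}
{\Gamma(d-\nu_1-\nu_2-\nu_3-\nu_4)}\;.
\label{eq:betaf}
\end{equation}

We shall need eleven polynomials in $m$, called letters. The \emph{diagonal}
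letters are $A$, $D$ and $r$. The eight \emph{free} letters are
\begin{equation}
B,\quad C,\quad A+B,\quad A+C,\quad B+D,\quad C+D,\quad B-C,\quad \Delta\;.
\end{equation}
Simultaneous permutations of the rows and columns of $m$ preserve both sets up to
signs, and they permute the $E_i$.

Every $m^{(k)}$ with $k\geq1$ lies in the region where $\Delta$, $A+B$, $A+C$, $B+D$
and $C+D$ are positive. The diagonal letters are positive there too, because
$r=(A+B)+(C+D)$, $Ar=\Delta+(A+B)(A+C)$ and $Dr=\Delta+(B+D)(C+D)$. Within this
region, $m^{(1)}$ ranges over $B<0<C-B$ in the planar case and over $B,C>0$ in the
crossed case. We divide the integration domain into finitely many \emph{cells} by
fixing the signs of all free letters of all $m^{(k)}$. For each cell we define
\begin{equation}
\I(\mu)=\int\d^4m^{(n)}\prod_{k=2}^n t_k^{\lambda_k}\d t_k\;
\big(D^{(1)}\big)^{\kappa}\big(D^{(n)}\big)^{\kappa'}
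\prod_{k=1}^n\prod_{\ell\ {\rm free}}\big|\ell(m^{(k)})\big|^{\mu_{k\ell}}\;e^{-\LL}\;,
\label{eq:gen}
\end{equation}
where $\mu$ denotes the list of all exponents, taken to be independent. Apart from
the prefactors in (\ref{eq:I}) and (\ref{eq:betaf}), $I(\nu,d)$ is the sum of
$\I(\mu(\nu,d))$ over the cells. The exponents $\mu(\nu,d)$ are read off from
(\ref{eq:beta})--(\ref{eq:seedX}). They are affine functions of the $\nu_a$ and of
$d/2$, with integer coefficients.

\subsection{Differential equations}

We integrate over $t_2,\dots,t_n$ in this order, and then over $m^{(n)}$. Each
integral over an interval will run between two regular singular points of a
linear differential equation. At each end, the residue matrix contains an
independent exponent times the unit matrix. For generic $\mu$, no local exponent
is therefore an integer.

We define these integrals by their Hadamard finite part, which is the ordinary
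integral whenever that converges. The finite part can be written with loops
around the end points, divided by the monodromy minus one. Hence it is
meromorphic in $\mu$, commutes with derivatives in the other variables, and
vanishes on total derivatives.

Call a vector of functions $f(m)$ \emph{admissible} if it has two properties.
First, it obeys
\begin{equation}
\d f=\Omega f\;,\qquad \Omega=\sum_\ell N_\ell\,\dl\ell\;,
\end{equation}
where $\ell$ runs over the eleven letters and the entries of $N_\ell$ are integer
linear forms in $\mu$. Second, its values lie in a subspace $W$, independent of $m$
and invariant under all $N_\ell$, on which
\begin{equation}
\Omega\wedge\Omega=0\;,\qquad
N_\ell N_{\ell'}=0\quad\mbox{for distinct diagonal letters }\ell,\ell'\;.
\label{eq:adm}
\end{equation}
The factor $f^{(1)}$ of (\ref{eq:gen}) that belongs to $m^{(1)}$ is admissible,
since it is a product of powers with only one diagonal letter. Multiplication by
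powers of free letters preserves admissibility. The central point of the
derivation is that \emph{integration over one step of the chain preserves it as
well}.

By the permutation symmetry it suffices to treat a step along $E_2$. Let
$(A,B,C,D)$ be the entries after the step and $(x,B,C,D)$ those before it. The
integrand $\tilde f=(A-x)^\lambda f(x,B,C,D)$ is singular at
\begin{equation}
x_0=A,\quad x_1=0,\quad x_2=-B-C-D,\quad x_3=-B,\quad x_4=-C,\quad x_5=BC/D.
\end{equation}
The residues $N_0,\dots,N_5$ at these points are
$\lambda,N_A,N_r,N_{A+B},N_{A+C},N_\Delta$, and
\begin{equation}
\d\tilde f=\Big[\Omega_*+\sum_{j=0}^5N_j\,\dl(x-x_j)\Big]\tilde f\;.
\label{eq:fibre}
\end{equation}
The form $\Omega_*$ involves only $B,C,D$, and its coefficient of $\dl D$ is
$N_D+N_5$. Up to signs, the differences $x_j-x_k$ are
\begin{equation}
\begin{array}{c|ccccc}
 &x_1&x_2&x_3&x_4&x_5\\ \hline
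x_0&A&r&A+B&A+C&\Delta/D\\
x_1& &B+C+D&B&C&BC/D\\
x_2& & &C+D&B+D&(B+D)(C+D)/D\\
x_3& & & &B-C&B(C+D)/D\\
x_4& & & & &C(B+D)/D
\end{array}
\label{eq:table}
\end{equation}
On a non-empty cell the order of $x_0,x_3,x_4,x_5$ is thus fixed, and $x$ runs
between two neighbours among them, with $x_5<x<x_0$. The points $x_1$ and $x_2$ lie
outside this interval, because the diagonal letters are positive. Define
\begin{equation}
K_j=\int\frac{\tilde f\,\d x}{x-x_j}\;,\qquad J_j=N_jK_j\;.
\label{eq:J}
\end{equation}
We write $\theta_{jk}=\dl(x_j-x_k)$, $\theta_{jj}=0$ and
$\Omega_j=\Omega_*+\sum_kN_k\theta_{jk}$. Differentiating $K_j$ at fixed $x-x_j$ and
taking partial fractions gives $\d K_j=\Omega_jK_j-\sum_k\theta_{jk}J_k$. Expanding
the flatness condition of (\ref{eq:fibre}) around $x=x_j$ gives
\begin{equation}
[N_j,\Omega_j]=0\;,\qquad \Omega_j\wedge\Omega_j=0\qquad\mbox{on }W\;.
\label{eq:local}
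\end{equation}
Therefore
\begin{equation}
\d J_j=\Omega_*J_j+\sum_{k}\big(N_kJ_j-N_jJ_k\big)\,\theta_{jk}\;.
\label{eq:rec}
\end{equation}
This formula is known from Selberg integrals~\cite{terasoma} and from the theory
of middle convolution~\cite{mc}. We have to check that in the present geometry it
defines an admissible vector $J=(J_0,\dots,J_5)$. We take $W'=\bigoplus_jN_jW$,
which is invariant by (\ref{eq:local}).

\begin{enumerate}
\item \emph{No new letter appears.} The only entry of (\ref{eq:table}) outside
the alphabet is $x_1-x_2$. It multiplies $\pm(N_2J_1-N_1J_2)$, which vanishes on
$W'$ by (\ref{eq:adm}). We drop this term.

\item \emph{The new system is flat on $W'$.} Its blocks are
$\Omega'_{jk}=\delta_{jk}\Omega_j-N_j\theta_{jk}$. By (\ref{eq:local}), the
diagonal blocks of $\Omega'\wedge\Omega'$ vanish, and for $j\neq l$
\[
(\Omega'\wedge\Omega')_{jl}=N_j\sum_kN_k\big(\theta_{jk}\wedge\theta_{kl}
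+\theta_{kl}\wedge\theta_{lj}+\theta_{lj}\wedge\theta_{jk}\big)\;.
\]
Each bracket is identically zero.

\item \emph{The products of diagonal residues vanish on $W'$.} From
(\ref{eq:table}) and (\ref{eq:rec}), the new residues are
\begin{align*}
N'_AJ&=(v,-v,0,0,0,0)\;, & v&=N_1J_0-\lambda J_1\in N_1W\;,\\
N'_rJ&=(v',0,-v',0,0,0)\;, & v'&=N_2J_0-\lambda J_2\in N_2W\;,
\end{align*}
and
\[
(N'_DJ)_j=N_DJ_j+N_jJ_5\quad(j\neq5),\qquad
(N'_DJ)_5=\Big(N_D-\sum_{k\neq5}N_k\Big)J_5+N_5\sum_{k=0}^5J_k\;.
\]
We have $N'_rN'_A=0$ because $N_2v=0$. We have $N'_DN'_A=0$ because $N_Dv=0$ and
the components of $N'_AJ$ sum to zero. Finally, $N'_AN'_D=0$ because
\[
N_1(N_DJ_0+\lambda J_5)-\lambda(N_DJ_1+N_1J_5)=N_1N_DJ_0-\lambda N_DJ_1=0\;.
\]
Exchanging the labels $1$ and $2$ gives the other three products.
\end{enumerate}
Multiplying $J$ by the powers of the free letters of the next stage, and
repeating, we obtain admissible vectors $f^{(2)},\dots,f^{(n)}$.

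Four integrations are left. Since $\LL$ does not depend on the entry $A$ of
$m^{(n)}$, the integral over $A$ is again of the type (\ref{eq:J}). The point $x_0$
is now absent, and the upper limit may be infinite. The term with $x_1-x_2$ drops
out as before. The remaining letters $D,C+D,B+D,C,B,B-C$ are exactly the six
differences of the points $w_0=0,w_1,w_2,w_3$. Including the factor $D^{\kappa'}$,
we arrive at a vector $F(w)$ with
\begin{equation}
\d F=\sum_{0\leq i<j\leq3}N_{ij}\,\dl(w_i-w_j)\,F\;,\qquad N_{ji}=N_{ij}\;.
\label{eq:kz}
\end{equation}
It is defined on a cone on which $w_1,w_2,w_3$ are positive and have a fixed
order.

Put $(\sigma_1,\sigma_2,\sigma_3)=(s_{12},s_{13},s_{23})$ and
$\sigma_S=\sum_{i\in S}\sigma_i$. For each of the sixteen trees $T$ on the vertices
$0,1,2,3$, with oriented edges $b=(ij)$ and $w_b=w_i-w_j$, define
\begin{equation}
\Phi_T=\int\frac{\d^3w}{\prod_{b\in T}w_b}\;e^{-\LL}F(w)\;.
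\label{eq:Phi}
\end{equation}
Reversing an edge changes the sign of $\Phi_T$. Solutions of (\ref{eq:kz}) grow at
most like powers, and each of the six differences carries an independent
exponent. If these six exponents have large real parts, (\ref{eq:Phi}) converges
and can be integrated by parts without boundary terms.

Let $S(b)$ be the set of vertices that the edge $b$ separates from $0$, and orient
$b=(ij)$ so that $i\in S(b)$. Then $\LL=\sum_{b}\sigma_{S(b)}w_b$. A derivative in
$\sigma_{S(b)}$ cancels the denominator $w_b$. We then integrate by parts in $w_b$,
which shifts all $w_i$ with $i\in S(b)$ together. This gives
\begin{equation}
\d\Phi_T=-\sum_{b\in T}\dl\sigma_{S(b)}
\sum_{i\in S(b),\;j\notin S(b)}N_{ij}\,\Phi_{T-b+(ij)}\;,
\label{eq:tree}
\end{equation}
which we abbreviate as $\d\Phi=\sum_SM_S\,\dl\sigma_S\,\Phi$. At $s_{123}=1$ the
non-constant $\sigma_S$ are $1-y-z$, $y$, $z$ for $|S|=1$, and $1-z$, $1-y$, $y+z$
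for $|S|=2$. These are the six letters of the 2dHPL.

Suppose that $|S|=2$. The block $(M_S)_{TT'}$ can be non-zero only if both $T$ and
$T'$ contain the edge inside $S$ and the edge inside its complement in
$\{0,1,2,3\}$. Two different sets $S,S'$ of this size prescribe four different
edges, while a tree has only three. Hence
\begin{equation}
M_SM_{S'}=0\qquad\mbox{for}\quad|S|=|S'|=2\;,\quad S\neq S'\;.
\label{eq:adj}
\end{equation}

To continue (\ref{eq:Phi}) to all $\mu$, relabel the $w_i$ and $\sigma_i$ so that
$w_3$ is the largest. The vector $F$ is homogeneous, and its degree $h$ is an
integer linear form in $\mu$. The integral over the scale gives
$\Gamma(h)\LL^{-h}$ at $w_3=1$. By partial fractions, $1/\prod_bw_b$ is an integer
combination of terms $1/[(w_1-w_i)(w_2-w_j)w_3]$ with $i\in\{0,2,3\}$ and
$j\in\{0,3\}$. The integral over $w_1$ is thus of the type (\ref{eq:J}), with the
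points $0$, $w_2$, $1$ and $-(\sigma_2w_2+\sigma_3)/\sigma_1$. By (\ref{eq:rec}), so
is the integral over $w_2$, with the points
\begin{equation}
0\;,\quad 1\;,\quad -\frac{\sigma_3}{\sigma_2}\;,\quad
-\frac{\sigma_3}{\sigma_1+\sigma_2}\;,\quad-\frac{\sigma_1+\sigma_3}{\sigma_2}\;.
\label{eq:last}
\end{equation}
Both integrations run within $[0,1]$. Their finite parts define $\Phi(\mu)$ as a
meromorphic function, and (\ref{eq:tree}) holds for all $\mu$ by continuation.

\subsection{Reduction to a finite set of integrals}

We now show that, for every integer vector $k$,
\begin{equation}
\I(\mu+k)=R_k(\mu,s_{ij})\cdot\Phi(\mu)\;,
\label{eq:red}
\end{equation}
where $R_k$ is a row of rational functions with rational coefficients. We begin
with a weaker statement: \emph{every finite set of integer vectors has a translate
on which (\ref{eq:red}) holds.} The translation is chosen one stage at a time.

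Let ${\cal R}$ be the ring of rational functions of $m$ over $\mathbb{Q}(\mu)$ whose
denominators contain only free letters. If the translation raises $\kappa$ far
enough, all shifted integrands at the first stage lie in ${\cal R}f^{(1)}$. Assume
that at some stage they are combinations of the components of $f$ with
coefficients in ${\cal R}$, and take the next step along $E_2$. Raise the exponents
of $A-x$, $x+C$ and $xD-BC$ until none of them appears in a denominator. Then lower
the exponent of $x+B$ until all coefficients vanish at $x=\infty$. The shifted
integrals are now ${\cal R}$-linear combinations of the components of
\[
K^{(q)}=\int\frac{\tilde f\,\d x}{(x-x_3)^q}\;,\qquad q\geq1\;.
\]
Here $K^{(1)}=N_3^{-1}J_3$, and integration by parts gives
\begin{equation}
(q-N_3)\,K^{(q+1)}=\sum_{j\neq3}N_j\int\frac{\tilde f\,\d x}{(x-x_3)^q(x-x_j)}\;.
\end{equation}
The matrices $N_3$ and $q-N_3$ are invertible over $\mathbb{Q}(\mu)$. After partial
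fractioning, the right-hand side contains only $K^{(1)},\dots,K^{(q)}$ and the $J_j$,
multiplied by powers of $1/(x_3-x_j)$. These lie in ${\cal R}$ by
(\ref{eq:table}). The assumption therefore holds at the next stage.

The same argument applies to the final integration over $A$. After it, we raise
the exponents of the six $w_i-w_j$ until the coefficients of $F$ are polynomials
in $w$. Multiplication by $w_i$ acts on (\ref{eq:Phi}) as
$-\partial/\partial\sigma_i$, and these derivatives are given by (\ref{eq:tree}).
This proves the weaker statement. It also shows that $\I(\mu)$, defined by
successive finite parts, exists and is meromorphic.

Now let $V$ be the span of all $\I(\mu+k)$ over $\mathbb{Q}(\mu,s_{ij})$. Integer
translations of $\mu$ act invertibly on $V$ and preserve linear independence, as
in the treatment of shift relations in~\cite{bbkp}. By the weaker statement,
$\dim V$ cannot exceed the number of components of $\Phi$. Choose a basis of $V$
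among the $\I(\mu+k)$. Each translate of it is again a basis, and one translate
lies in the span of the components of $\Phi$. This proves (\ref{eq:red}).

\subsection{Boundary conditions and harmonic polylogarithms}

Consider the expansion of (\ref{eq:J}) around $\mu=0$. Along the line of
integration, $\tilde f(x)=Y(x)f(A,B,C,D)$. Here $f$ is continued analytically to
$x=x_0$, and $Y$ is the regularized path-ordered exponential of (\ref{eq:fibre})
from $x_0$ to $x$. The finite part $K_j$ is the term-by-term regularized integral
of this series, plus a contribution from each end point at which $\d x/(x-x_j)$
has a pole. By $\int_0^1u^{N-1}\d u=N^{-1}$, that contribution is $\pm N^{-1}$ times
the regularized value of $\tilde f$, where $N$ is the residue at the end point.

Thus $K_j$ is a matrix times $f(A,B,C,D)$. The term of degree $q-1$ in $\mu$ of
this matrix consists of iterated integrals of the forms $\d x/(x-x_l)$ between
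singular points and of powers of $i\pi$, with total weight $q$. Its denominator is
a homogeneous polynomial in $\mu$ that does not depend on $q$. The same holds for
the integrations over $A$, $w_1$ and $w_2$, where an arbitrary value of the
variable plays the role of $x_0$.

Composing all steps, we express $\Phi$ through such iterated integrals and
logarithms, all evaluated at one auxiliary point $m$ on suitable branches. The
result does not depend on $m$. Note that $e^{\gamma_Eh}\Gamma(h)$ is $1/h$ times a
series whose term of degree $q$ is a polynomial of weight $q$ in zeta values. It
follows that
\begin{equation}
\hat\Phi=e^{\gamma_Eh}s_{123}^{\,h}\,\Phi
\end{equation}
is a convergent power series in $\mu$ divided by a homogeneous polynomial over
$\mathbb{Q}$, and that its term of degree $q-3$ has weight $q$.

To identify the constants we use the following fact~\cite{brown}. Suppose that all
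differences of the points $x_l$ behave as $\pm\tau^{c}(1+O(\tau))$ for
$\tau\to0$, with integers $c$. Then a regularized iterated integral of weight $q$
between two of these points, or between one of them and infinity, is a polynomial
in $\log\tau$, $i\pi$ and multiple zeta values (MZV), of weight $q$ and with
rational coefficients, up to terms that vanish in the limit. The hypothesis
forces the points to cluster along a binary tree, since three points at
comparable distances would require $\pm1\pm1\pm1=0$. The path then splits into
pieces that see only the singularities $0,1,\infty$.

The differences that occur in our case are products of integer powers of
\begin{itemize}
\item the eleven letters, and $r-A$, $r-D$, $A-D$;
\item the form $\LL$ and its values at $w_1=0,w_2,w_3$;
\item the seven $\sigma_S$, which account for all differences in (\ref{eq:last}).
\end{itemize}
As polynomials in $A,B,C,D,s_{12},s_{13},s_{23}$, all of these have coefficients
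$\pm1$. Set the seven variables equal to generic integer powers of $\tau$, with
$y\ll z\ll1$. The hypothesis then holds for all steps at once. Along this curve,
the terms of $\hat\Phi$ that are constant in $\tau$ and $\log\tau$ are therefore
polynomials in $i\pi$ and MZV of the stated weight. They are real, and
$\pi^2=6\zeta(2)$, so $i\pi$ can be omitted.

We now remove the auxiliary exponents by putting $\mu=\mu(\nu,d)+\delta$. Let
$(\nu,d)$ lie in the open domain where (\ref{eq:I}) converges. After integration
over the scale, $\delta$ inserts powers of the ratios $|\ell|/\LL^{\deg\ell}$ and
$t_k/\LL$. Up to sign, these ratios are rational functions of the resistances
whose denominators have positive coefficients. They are thus bounded by sums of
Laurent monomials. For small $\delta\geq0$ the integral converges absolutely, and
by Fubini's theorem it agrees with the successive finite parts. By dominated
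convergence it is continuous as $\delta\to0^+$. Hence the undeformed integral is
the constant term of the Laurent expansion in the components of $\delta$, taken
one after the other. This identity extends meromorphically to generic $(\nu,d)$.

Write $\delta=\e\eta'$, and let $\nu$ differ from its integer value by $\e\eta''$.
With $\eta=(\eta',\eta'')$, the exponents are $k+\e\chi(\eta)$. The vector $k$ is
integer, and $\chi$ is an affine function with integer coefficients that is the
same for the whole family. At $\eta=0$ the value of $h$ on $\e\chi$ is $L\e$, so
$e^{\gamma_Eh}$ reproduces the normalization of (\ref{eq:I}). The Gamma functions
in (\ref{eq:I}) and (\ref{eq:betaf}) give a rational function of $\e$ and $\eta$,
times a factor that is regular at $\eta=0$. The value $c(\e)$ of this factor at
$\eta=0$ is $1$ for the planar ladder and $\Gamma(1-\e)^2/\Gamma(1-2\e)$ for the
crossed one. Expand
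\begin{equation}
\e^3c(\e)\,\hat\Phi\big(\e\chi(\eta)\big)
\label{eq:final}
\end{equation}
as an iterated Laurent series in the components of $\eta$, starting with $\eta'$.
By (\ref{eq:red}), each Feynman integral is a combination of finitely many of its
coefficients, with factors rational in $y$, $z$ and $\e$.

The family has finitely many master integrals~\cite{sp}. One upper bound on the
orders in $\eta$ therefore suffices for all its integrals. Only finitely many
non-zero coefficients lie below this bound. We choose a rectangular range of
orders that contains them, and collect the coefficients in this range, for all
cells, into a vector $\vec{\cal J}$. The matrices in (\ref{eq:tree}) equal
$\e M_S(\chi(\eta))$, and multiplication by a component of $\eta$ merely shifts
the coefficients. These matrices thus act on $\vec{\cal J}$ as $\e$ times constant
integer matrices, and (\ref{eq:adj}) is preserved.

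Finally, we integrate the resulting equation in $y$ from $y=0$. The kernels are
$1/y$, $1/(1-y)$, $1/(1-y-z)$ and $1/(y+z)$, which generate the
2dHPL~\cite{gr}. The regularized value at $y=0$ obeys an equation in $z$ with
kernels $1/z$ and $1/(1-z)$, which generate ordinary harmonic
polylogarithms~\cite{hpl}. The remaining constants are those found above in the
limit $y\ll z\ll1$.

\section{Summary of results}

Section~2 establishes the following statement.

\medskip
\noindent{\bf Theorem.} {\it Consider the planar ladder with $L\geq1$ loops or the
crossed ladder with $L\geq2$ loops, at $s_{123}=1$. There is a finite vector
$\vec{\cal J}(y,z;\e)$ of power series in $\e$ with the following properties.
\begin{enumerate}
\item Every integral of the family, with any integer powers of the propagators
and any numerator, is a linear combination of the components of $\vec{\cal J}$
with coefficients in $\mathbb{Q}(y,z,\e)$.
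\item The vector obeys the canonical differential equation
\[
\d\vec{\cal J}=\e\sum_\ell{\sf M}_\ell\,\dl\ell\;\vec{\cal J}\;,\qquad
\ell\in\{y,\;z,\;1-y-z,\;1-y,\;1-z,\;y+z\}\;,
\]
with integer matrices ${\sf M}_\ell$ obtained from (\ref{eq:rec}) and
(\ref{eq:tree}).
\item ${\sf M}_\ell{\sf M}_{\ell'}=0$ whenever $\ell$ and $\ell'$ are different
members of $\{1-y,\,1-z,\,y+z\}$. Two different letters of this set are therefore
never adjacent in the iterated integrals, at any order in $\e$.
\item The coefficient of $\e^q$ is a rational linear combination of products of an
MZV, a harmonic polylogarithm of $z$ with indices $0,1$, and a 2dHPL of $y$, with
total weight $q$.
\end{enumerate}}
\medskip

At $L=2$ the two families are among those computed in~\cite{talk,gr}. At $L=3$ the
planar family was computed in~\cite{divita}, and the crossed one, called B2,
in~\cite{hlt}. Both calculations found the alphabet of the theorem. The complete
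three-loop set is given in~\cite{all3}. At four loops with an off-shell leg, the
only differential equations we know of are those for the maximal cut of the
planar ladder~\cite{hpsz}. With all legs on shell, the full canonical system of
the four-loop planar ladder was obtained in~\cite{bcp}, and further planar
families were treated in~\cite{chen}.

The closest all-loop result is due to Panzer~\cite{panzer}. He proved that planar
ladders and their minors, with up to two off-shell legs at one end, evaluate to
multiple polylogarithms at all orders in $\e$. His method also bounds their
alphabet, so we do not claim the function class of the planar ladder as new. The
partial integrals of (\ref{eq:gen}) are variants of his forest functions, and the
recursion for these can be started from other graphs as well. Condition
(\ref{eq:adm}) plays the part that compatibility graphs~\cite{brown2} play in his
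proof. To our knowledge, the canonical system for arbitrary $L$, the reduction of
the whole family to it, the adjacency conditions and the all-loop result for the
crossed ladder are new.

The adjacency conditions were observed in~\cite{chp,dmw} for the two-loop
integrals and the three-loop planar ladder, and were conjectured to persist.
Property~3 proves this for two infinite families. The proof also gives a reason
for them. They hold for the Laplace transform (\ref{eq:Phi}) of any four-point
Knizhnik--Zamolodchikov system (\ref{eq:kz}), because a tree on four vertices
contains at most one pairing of those vertices.

Some restriction on the graphs is necessary. At two loops there is a second
non-planar double box, with the off-shell leg on the crossed part. Its ladder
extension already requires two letters outside the 2dHPL alphabet at three loops,
and one planar tennis-court family violates adjacency at the same
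order~\cite{hlt}. Of the three double boxes with one off-shell leg, the theorem
thus covers exactly the two whose ladder extensions stay within the 2dHPL.

\section{Outlook}

The vector $\vec{\cal J}$ is a spanning set and is far from minimal. Before the
expansion in $\eta$, the recursion produces $80\cdot6^{n-1}$ components for each
cell. Moreover, the last step in the proof of (\ref{eq:red}) shows only that the
reduction coefficients exist. For use in amplitudes, one should remove the
redundant components after each step and match the result to a conventional basis
of master integrals. We have not implemented the recursion, and we give no
explicit expansion coefficients or numerical values.

The ladder with the off-shell leg on its crossed end is the natural next case. Its
on-shell part is described by the same admissible vectors, and only a fixed number
of final integrations differ. Analysing these would show whether the two extra
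letters found at three loops suffice at every loop order.

\end{document}
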